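\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\s}{\mathcal S}
\newcommand{\w}{\omega}
\newcommand{\IB}{\mathbb B}
\newcommand{\defeq}{\overset{\mbox{\tiny\sf def}}=}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Stabilization in the Set-Cover game and non-measurable unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banakh, Ra\l owski and \.Zeberski on non-measurable unions of point-finite families, in its full six-part form. The four recursive constructions of the original proof are replaced by a single one, which shows that a continuous tree-valued function of a play of the Set-Cover game is constant beyond some position.
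\end{abstract}
\maketitle

\section{Introduction and selected results}

This note concerns an extension of the Four Poles Theorem of Brzuchowski, Cicho\'n, Grzegorek and Ryll-Nardzewski \cite{BCGRN}.

\begin{theorem}\label{t:four}
Suppose that $\I$ is a $\sigma$-ideal with a Borel base on a Polish space, and that $\J\subseteq\I$ is a point-finite family whose union is not in $\I$. Then the union of some subfamily of $\J$ lies outside the $\sigma$-algebra generated by $\I$ and the Borel sets.
\end{theorem}

Here {\em point-finite} means that no point lies in infinitely many members of $\J$. Sets outside $\I$ will be called {\em positive}.

Banakh, Ra\l owski and \.Zeberski \cite{BRZ} replaced the topological assumptions by a game. Let $\I$ be a $\sigma$-ideal on a set $X$, and let $\s,\C$ be families of subsets of $X$ with $X\in\s\cap\C$. In the $n$th inning of the {\em Set-Cover game} $\Game_{\s\setminus\I,\C}$, Player $\mathsf S$ plays a positive set $S_n\in\s$ and Player $\mathsf C$ replies with a countable family $\C_n\subseteq\C$ whose union is $S_n$. The next move $S_{n+1}$ has to lie inside a member of $\C_n$. A strategy of $\mathsf C$ is {\em winning} if $\bigcap_{n\in\w}S_n\ne\emptyset$ in every infinite play that follows it. A family $\A\ni X$ is {\em $\I$-winning} if $\mathsf C$ has a winning strategy in $\Game_{\A\setminus\I,\A}$. The following is \cite[Theorem 1.2]{BRZ}.

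\begin{theorem}\label{t:union}
Let $\I$ be a $\sigma$-ideal on a set $X$ with $|X|\le\mathfrak c$, and let $\A\ni X$ be an $\I$-winning family closed under finite intersections. If $\J\subseteq\I$ is point-finite and $\bigcup\J$ is positive, then there are $\J'\subseteq\J$ and $A\in\A$ such that $A\cap\bigcup\J'$ is positive and contains no positive member of $\A$.
\end{theorem}

In \cite{BRZ} this is a consequence of the main theorem of that paper, \cite[Theorem 5.1]{BRZ}, which provides a Cantor scheme on $\J$ with six properties. That theorem also underlies the results of \cite{BRZ} on measure, category and Marczewski--Burstin representations, and an application to automatic continuity in \cite{Ban}. We restate it as Theorem~\ref{t:main} and prove all six parts under the original hypotheses.

Everything will follow from one statement. Let $\J$ be a point-finite family of at most $\mathfrak c$ subsets of $X$. Fix a set $\IB\subseteq 2^\w$ of cardinality $\mathfrak c$ all of whose compact subsets are countable, and an injection $\xi:\J\to\IB$. For $t\in2^{<\w}$, $x\in X$ and $Y\subseteq X$ put
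$$
\begin{gathered}
\J_t\defeq\{J\in\J:t\subseteq\xi(J)\},\qquad U_t\defeq\textstyle\bigcup\J_t,\qquad T_x\defeq\{t\in 2^{<\w}:x\in U_t\},\\
T(Y)\defeq\{t\in2^{<\w}:Y\cap U_t\mbox{ contains a positive member of }\s\}.
\end{gathered}
$$

\begin{theorem}\label{t:stable}
Suppose that $\mathsf C$ has a winning strategy in $\Game_{\s\setminus\I,\C}$. Then every positive $S\in\s$ contains a positive set $C\in\C$ with the following property: each positive $P\in\s$ contained in $C$ has a point $x$ such that $T(C)\subseteq T_x$.
\end{theorem}

The tree $T_x$ is a union of finitely many branches, so Theorem~\ref{t:stable} describes the whole tree $T(C)$ at once. This is the source of the simplification. The proof in \cite{BRZ} studies this tree above one node at a time and needs four recursive constructions, each under its own contradiction hypothesis: two binary trees of plays (Lemmas 5.3 and 5.7 there) and two further plays (Lemmas 5.9 and 5.10). We use one tree of plays, in Section~\ref{s:stable}. The six properties are then read off in Section~\ref{s:main} with no further recursion. The only outside fact needed is the existence of $\IB$. For Theorem~\ref{t:union} alone, Lemma~\ref{l:R} and Remark~\ref{r:short} give a complete proof in half a page.

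The labelling by a Bernstein set, the scheme $(\J_t)$ and the idea of extracting a Cantor set from a tree of plays come from \cite{BRZ}. So do the sets $\Sigma_n$ in part (6), and Lemma~\ref{l:R} is a variant of \cite[Lemma 5.2]{BRZ}. Games on the positive sets of an ideal were studied by Galvin, Jech and Magidor \cite{GJM}. Deciding one question at each step is a standard device from forcing. The proof of Claim~\ref{cl:const} is the classical argument that a continuous, nowhere locally constant function on a complete metric space is injective on a Cantor set. Kusi\'nski \cite[Theorem 8]{Kus} has recently combined continuity with a Bernstein-type construction to treat partitions of certain Baire spaces into meager sets. What we add is Theorem~\ref{t:stable}, obtained by applying the Cantor set argument to whole trees instead of single labels, and the deduction of Theorem~\ref{t:main} from it.

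\section{Preliminaries}

For a family $\A$ and a set $Y$ we write $\A(Y)\defeq\{A\in\A:A\subseteq Y\}$, and $\sigma\A$ denotes the family of unions of countable subfamilies of $\A$. The family $\A$ is {\em multiplicative} if it is closed under intersections of two sets. It is {\em $\I$-Lindel\"of} if for each $Y\subseteq X$ some countable $\E\subseteq\A(Y)$ satisfies $\A(Y\setminus\bigcup\E)\subseteq\I$. A {\em Cantor scheme} on $\J$ is a family $(\J_t)_{t\in2^{<\w}}$ such that $\J_\emptyset=\J$ and each $\J_t$ is the disjoint union of $\J_{t\hat{\;}0}$ and $\J_{t\hat{\;}1}$.

A {\em tree} is a possibly empty subset of $2^{<\w}$ closed under initial segments. A {\em branch} of a tree $T$ is a sequence $z\in2^\w$ all of whose finite initial segments are in $T$. A nonempty tree is {\em perfect} if each of its nodes has two incomparable extensions in it. A {\em chain} is a possibly empty set of pairwise comparable nodes. We regard trees as points of the compact space $2^{2^{<\w}}$.

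A set $F\subseteq2^{<\w}\cup2^\w$ {\em generates} the tree of all finite initial segments of its members. We call a tree {\em thin} if it is generated by a finite set $F$. Its branches are then exactly the infinite members of $F$, so an infinite thin tree has a branch. Every subtree of a thin tree is thin: replace each $u\in F$ by the union of those initial segments of $u$ that lie in the subtree (the empty tree is generated by $F=\emptyset$).

The set $\IB$ is given by Bernstein's construction, see \cite[8.24]{Ke}. The space $2^\w$ has $\mathfrak c$ uncountable compact subsets, each of size $\mathfrak c$. By transfinite recursion choose two new points in each of them, and put exactly one of the two into $\IB$.

The requirement $\bigcup\C_n=S_n$ is part of the definition of a strategy in \cite[Sections 4, 5]{BRZ}. For a multiplicative family $\s=\C$ it is no restriction, because any cover of $S_n$ can be intersected with $S_n$.

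From now on we fix $\I,\s,\C,\J,\xi$ as in the introduction and a winning strategy $\tau$ of Player $\mathsf C$, and we write $\PP\defeq\s\setminus\I$. If $p=(S_0,\dots,S_n)$ is a legal sequence of moves against $\tau$, then the reply $\tau(p)$ is a countable family with positive union $S_n$. Hence it has a positive member. We fix one and denote it by $C_p$. Thus $C_p\in\C(S_n)\setminus\I$, and every member of $\PP(C_p)$ is a legal next move.

\section{Trees associated with a point-finite family}

Clearly $(\J_t)_{t\in2^{<\w}}$ is a Cantor scheme on $\J$. The sets $T_x$ and $T(Y)$ are trees, and $T(Y)$ increases with $Y$. The tree $T_x$ is generated by the finite set $\{\xi(J):x\in J\in\J\}$. Consequently,
\begin{equation}\label{eq:Tx}
\mbox{every subtree of $T_x$ is thin, and each of its branches is $\xi(J)$ for some $J\ni x$.}
\end{equation}
For $Y\subseteq X$ we also consider the tree $R(Y)\defeq\{t\in2^{<\w}:Y\cap U_t\notin\I\}$.

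\begin{lemma}\label{l:R}
If $\J\subseteq\I$, then every node of $R(Y)$ lies on uncountably many branches of $R(Y)$.
\end{lemma}

\begin{proof}
The set $N\defeq\bigcup_{s\notin R(Y)}(Y\cap U_s)$ belongs to $\I$. If $t\in R(Y)$, then $(Y\cap U_t)\setminus N$ is positive, so it meets uncountably many $J\in\J_t$. For each such $J$ and each finite $s\subseteq\xi(J)$ we have $Y\cap U_s\not\subseteq N$, and hence $s\in R(Y)$. So $\xi(J)$ is a branch of $R(Y)$ through $t$.
\end{proof}

\begin{lemma}\label{l:compact}
Let $\K$ be a compact family of trees, each contained in some $T_x$. Then $\K$ is countable.
\end{lemma}

\begin{proof}
The set $Z$ of all branches of members of $\K$ is compact, being a projection of the closed set $\{(T,z)\in\K\times2^\w:\forall n\;\;z{\restriction}n\in T\}$. By \eqref{eq:Tx}, $Z\subseteq\IB$, so $Z$ is countable. Again by \eqref{eq:Tx}, each $T\in\K$ is generated by a finite subset of the countable set $2^{<\w}\cup Z$.
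\end{proof}

\section{Main Technical Result}\label{s:stable}

In this section we prove Theorem~\ref{t:stable}.

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Fix $S\in\PP$. We may assume that every positive $C\in\C(S)$ contains a member of $\PP$, since a set $C$ containing none has the required property vacuously.

Say that $P\in\PP$ {\em decides} a node $t$ if $P\subseteq U_t$ or $t\notin T(P)$. Every $P\in\PP$ contains a member of $\PP$ that decides $t$: take a member of $\PP(P\cap U_t)$ if there is one, and $P$ itself otherwise.

Enumerate $2^{<\w}=\{t_n:n\in\w\}$ and put $C_\emptyset\defeq S$. We consider only those sequences $(S_n)$ of moves in which
$$S_n\in\PP(C_{(S_0,\dots,S_{n-1})})\quad\mbox{and}\quad S_n\mbox{ decides }t_n\quad\mbox{for each }n.$$
Call the finite ones {\em positions} and the infinite ones {\em plays}. By our assumption $\PP(C_p)\neq\emptyset$ for every position $p$, so Player $\mathsf S$ is never stuck. Hence:
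\begin{itemize}
\item[$(*)$] for any position $p$ and any $P\in\PP(C_p)$, some play extends $p$ and has its next move inside $P$.
\end{itemize}

To a play $\pi=(S_n)_{n\in\w}$ assign the tree
$$\varphi(\pi)\defeq\{t\in2^{<\w}:S_m\subseteq U_t\mbox{ for some }m\in\w\}.$$
Since $\tau$ is winning, the sets $S_n$ have a common point, and $\varphi(\pi)\subseteq T_x$ for every such point $x$. Moreover,
\begin{equation}\label{eq:cont}
t_n\in\varphi(\pi)\iff S_n\subseteq U_{t_n}.
\end{equation}
Indeed, if $S_m\subseteq U_{t_n}$, then the set $S_{\max\{m,n\}}$ witnesses that $t_n\in T(S_n)$, and $S_n$ decides $t_n$. The converse is trivial.

\begin{claim}\label{cl:const}
For some position $p$, the function $\varphi$ is constant on the plays extending $p$.
\end{claim}

\begin{proof}
Otherwise each position extends to two plays whose trees differ at some node $t_n$. By \eqref{eq:cont}, cutting these plays after the move with index $n$ gives two proper extensions of the position that disagree on whether $S_n\subseteq U_{t_n}$. Iterating, we obtain positions $(p_s)_{s\in2^{<\w}}$ such that $p_{s\hat{\;}0}$ and $p_{s\hat{\;}1}$ properly extend $p_s$ and disagree in this way for some $n$. By \eqref{eq:cont}, the map
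$$2^\w\ni a\mapsto\varphi\big(\textstyle\bigcup_{k\in\w}p_{a{\restriction}k}\big)$$
is injective and continuous. Its range is an uncountable compact family of trees, each contained in some $T_x$. This contradicts Lemma~\ref{l:compact}.
\end{proof}

Take $p$ as in the claim and let $T$ be the constant value. Lengthening $p$ if necessary, we may assume that $p\ne\emptyset$, so that $C\defeq C_p\in\C(S)\setminus\I$. If $t\in T(C)$, then $(*)$ applied to a member of $\PP(C\cap U_t)$ shows that $t\in T$. Finally, given $P\in\PP(C)$, take a play as in $(*)$ and a common point $x$ of its moves. Then $x\in P$ and $T(C)\subseteq T\subseteq T_x$.
\end{proof}

\begin{corollary}\label{c:thin}
Every $S\in\PP$ contains a positive set $C\in\C$ such that
\begin{enumerate}
\item[(A)] the tree $T(C)$ is thin;
\item[(B)] if $T(C)$ is infinite, then $\s(C\setminus J)\subseteq\I$ for some $J\in\J$.
\end{enumerate}
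\end{corollary}

\begin{proof}
Take $C$ from Theorem~\ref{t:stable}. If $\PP(C)=\emptyset$, then $T(C)=\emptyset$ and we are done. Otherwise $T(C)$ is a subtree of some $T_x$, and (A) follows from \eqref{eq:Tx}. If $T(C)$ is infinite, fix a branch $z$ of it. For each $P\in\PP(C)$, Theorem~\ref{t:stable} and \eqref{eq:Tx} give a set $J\in\J$ that meets $P$ and has $\xi(J)=z$. As $\xi$ is injective, $J$ does not depend on $P$. So $C\setminus J$ contains no member of $\PP$.
\end{proof}

\section{Implications for non-measurable unions}\label{s:main}

We can now prove \cite[Theorem 5.1]{BRZ}.

\begin{theorem}\label{t:main}
Let $\I$ be a $\sigma$-ideal on $X$, and let $\s,\C$ be families of subsets of $X$ with $X\in\s\cap\C$ for which Player $\mathsf C$ has a winning strategy in $\Game_{\s\setminus\I,\C}$. Let $\J\subseteq\I$ be point-finite with $0<|\J|\le\mathfrak c$. Then there is a Cantor scheme $(\J_t)_{t\in2^{<\w}}$ on $\J$ whose unions $U_t=\bigcup\J_t$ satisfy the following conditions, where $r,s,t$ range over $2^{<\w}$.
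\begin{enumerate}
\item If $Y\subseteq X$ and $Y\cap\bigcup\J\notin\I$, then $\{t:Y\cap U_t\notin\I\}$ is a perfect tree.
\item If $S\in\s$ and $S\cap U_r\notin\I$, then there are $s\supseteq r$ and $C\in\C(S)$ such that $C\cap U_s\notin\I$ and $\{t\supseteq s:\s(C\cap U_t)\not\subseteq\I\}$ is a chain.
\item If $S\in\s$ and $S\cap U_r\notin\I$, then there are $s\supsetneq r$ and $C\in\C(S)$ such that $C\cap U_s\notin\I$ and $\s(C\cap U_s)\subseteq\I$.
\item If $S\in\s(U_r)\setminus\I$, then there are $s\supseteq r$ and $C\in\C(S\cap U_s)\setminus\I$ such that $\{t\supseteq s:\s(C\cap U_t)\not\subseteq\I\}$ is a chain.
\item If $S\in\s(U_r)\setminus\I$, then there are $s\supseteq r$ and $C\in\C(S\cap U_s)\setminus\I$ such that either $\s(C\setminus J)\subseteq\I$ for some $J\in\J$, or $\s(C\cap U_t)\subseteq\I$ for all $t\supsetneq s$.
\item If $\s$ is multiplicative and $\I$-Lindel\"of, then $\sigma\s$ contains a decreasing sequence $(\Sigma_n)_{n\in\w}$ such that
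\begin{enumerate}
\item $\s(U_s\setminus\Sigma_n)\subseteq\I$ whenever $s\in2^n$;
\item each $S\in\s\setminus\I$ contains a set $C\in\C\setminus\I$ for which $\s(C\cap\Sigma_n)\subseteq\I$ for some $n\in\w$, or $\s(C\setminus J)\subseteq\I$ for some $J\in\J$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We use the scheme fixed in the introduction. Note that $\s(C\cap U_t)\not\subseteq\I$ is another way of writing $t\in T(C)$.
\smallskip

(1) The tree in question is $R(Y)$. It contains $\emptyset$, and it is perfect by Lemma~\ref{l:R}.
\smallskip

(2) and (3). We first find $C\in\C(S)$ such that $r\in R(C)$ and only finitely many branches of $T(C)$ pass through $r$. If $r\in T(S)$, apply Corollary~\ref{c:thin} to a member of $\PP(S\cap U_r)$. If $r\notin T(S)$, take any member $C$ of the countable cover $\tau(S)$ with $C\cap U_r\notin\I$; then $r\notin T(C)$.

By Lemma~\ref{l:R}, some branch of $R(C)$ through $r$ is not a branch of $T(C)$. A sufficiently long initial segment $s$ of it satisfies $s\supsetneq r$ and $s\in R(C)\setminus T(C)$. This is (3). The same pair proves (2), with the empty chain.
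\smallskip

(4) and (5). Let $D\in\C(S)\setminus\I$ be given by Corollary~\ref{c:thin}. If $r\notin T(D)$, then $s=r$ and $C=D$ satisfy both conditions. Otherwise let $F$ be a finite set generating $T(D)$, and let $u$ be maximal among the members of $F$ that extend $r$. Choose a node $s$ with $r\subseteq s\subseteq u$ that is extended by no other member of $F$, taking $s=u$ if $u$ is finite. Then all nodes of $T(D)$ extending $s$ are initial segments of $u$.

Since $s\in T(D)$, we can pick $P\in\PP(D\cap U_s)$ and a positive member $C$ of $\tau(P)$. Then $C\in\C(S\cap U_s)\setminus\I$ and $T(C)\subseteq T(D)$, which gives (4). If $u$ is finite, then $T(C)$ contains no proper extension of $s$. If $u$ is infinite, then (B) yields $J\in\J$ with $\s(C\setminus J)\subseteq\s(D\setminus J)\subseteq\I$. This gives (5).
\smallskip

(6) For each $t$ choose a countable family $\E_t\subseteq\s(U_t)$ with $\s(U_t\setminus\bigcup\E_t)\subseteq\I$, and put $\Sigma_n\defeq\bigcup_{|t|\ge n}\bigcup\E_t$. This is a decreasing sequence in $\sigma\s$ that satisfies (a). For (b), take $C$ from Corollary~\ref{c:thin}. If $T(C)$ is infinite, apply (B). Otherwise let $n$ exceed the lengths of all nodes of $T(C)$. If there were a set $P\in\PP(C\cap\Sigma_n)$, then $P\cap E$ would be positive for some $E\in\E_t$ with $|t|\ge n$. Since $P\cap E\in\s(C\cap U_t)$, this would give $t\in T(C)$, contrary to the choice of $n$.
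\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:union}]
Point-finiteness and $|X|\le\mathfrak c$ imply $|\J|\le\mathfrak c$. Apply Theorem~\ref{t:main}(3) with $\s=\C=\A$, $S=X$ and $r=\emptyset$, and put $\J'=\J_s$ and $A=C$.
\end{proof}

\begin{remark}\label{r:short}
Theorem~\ref{t:union} alone can be obtained directly from \eqref{eq:Tx} and Lemma~\ref{l:R}, by running the construction of \cite[Lemma 5.3]{BRZ} without its intermediate statement about chains.

Let $\s=\C=\A$ and suppose that the theorem fails. Then $R(A)\subseteq T(A)$ for all $A\in\A$. In particular $\emptyset\in T(X)$, so $\mathsf S$ can open with a subset of $U_\emptyset$. If a legal sequence $p$ ends with a subset of $U_t$, then $t\in R(C_p)$. By Lemma~\ref{l:R}, $t$ has two incomparable extensions $t',t''$ in $R(C_p)\subseteq T(C_p)$, so $p$ can be continued inside $U_{t'}$ and also inside $U_{t''}$. Iterating, we get a binary tree of legal sequences, and the nodes attached to them generate a perfect tree. For each branch $z$ of the latter, the corresponding moves have a common point $x$. Then $z$ is a branch of $T_x$, and $z\in\IB$ by \eqref{eq:Tx}. Thus $\IB$ contains a Cantor set, a contradiction.
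\end{remark}

\begin{thebibliography}{9}

\bibitem{Ban} T.~Banakh, {\em Automatic continuity of measurable homomorphisms on \v Cech-complete topological groups}, arXiv:2206.02481.

\bibitem{BRZ} T.~Banakh, R.~Ra\l owski, Sz.~\.Zeberski, {\em The Set-Cover game and non-measurable unions}, arXiv:2011.11342. (Numbering follows the arXiv version.)

\bibitem{BCGRN} J.~Brzuchowski, J.~Cicho\'n, E.~Grzegorek, C.~Ryll-Nardzewski, {\em On the existence of nonmeasurable unions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. {\bf 27} (1979), 447--448.

\bibitem{GJM} F.~Galvin, T.~Jech, M.~Magidor, {\em An ideal game}, J. Symbolic Logic {\bf 43} (1978), 284--292.

\bibitem{Ke} A.~Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in Mathematics {\bf 156}, Springer, New York, 1995.

\bibitem{Kus} S.~Kusi\'nski, {\em Functions with the Baire property on Ellentuck cubes}, arXiv:2612.13318.

\end{thebibliography}

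\end{document}
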